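\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newcommand\bK{\mathbb K}
\newcommand\bR{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\renewcommand\H{\mathrm H}
\newcommand\Frob{\mathrm{Frob}}
\newcommand\Pois{\mathrm{Pois}}
\newcommand\oco{\mathrm{oco}}
\newcommand\pol{\mathrm{pol}}
\newcommand\hO{\mathrm hO}
\DeclareMathOperator\cone{cone}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\maps{maps}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Hom{Hom}

\title{Trees, truncation, and coisotropic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Johnson-Freyd extended the Poisson AKSZ construction to sources with boundary and coisotropic boundary conditions, and showed that relative Poincar\'e duality has an essentially unique quasilocal lift to de Rham forms. We give short proofs of both theorems. The first comes from contracting a tree to a root, together with a two-dimensional Frobenius algebra. The second comes from truncating a dioperad in degree zero. No Koszul duality or obstruction calculation is needed, and the lift to forms includes the unit and counit.
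\end{abstract}
\maketitle

\setcounter{subsection}{-1}

\subsection{}
The Poisson AKSZ construction with coisotropic boundary conditions consists of two theorems of \cite{JF16}. The algebraic one, Theorem~0.20 there, puts a Poisson structure on a mapping space whose source is relatively oriented. The geometric one, Theorem~0.22, supplies such an orientation for a manifold with boundary. We reprove them as Theorems~\ref{aksz} and~\ref{poincare}.

The original treatment uses rotations of arrowed dioperads, an arrowed Koszul duality, the Koszulity of the Frobenius dioperad, and an analysis of ten potential obstructions. Three observations replace all of this. The colorings of a tree are the cells of a space that visibly contracts (Theorem~\ref{trees}). The cone of $\mathrm{id}:\bK\to\bK$ is a Frobenius algebra of dimension $-1$ (Lemma~\ref{cone}). After a shift, quasilocal operations have no negative cohomology, so a homotopy Frobenius action is determined in $\H^0$ (Lemma~\ref{rigid}). The Thom isomorphism behind the last observation is stated without proof in \cite{JF16}, and we prove it in Proposition~\ref{thom}. We take definitions from \cite{JF16}, but none of its results.

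\subsection{}\label{conventions}
All complexes are cochain complexes over a field $\bK$ of characteristic zero. A \emph{dioperad} $O$ has complexes $O(k;k')$ of operations with $k\geq0$ inputs and $k'\geq0$ outputs, composed along directed trees \cite{Gan}. An \emph{arrowed dioperad} $P$ has two colors A and B and a distinguished closed degree-zero operation $f$ from A to B, which morphisms preserve. An example is $\End(A\to B)$ for a cochain map $A\to B$. We write $P(c)$ for the operations with a given \emph{coloring} $c$, that is, a finite set of input and output legs, each colored A or B.

The aritywise tensor product is written $\boxtimes$. If both factors are arrowed, we tensor operations with the same coloring. Let $\Frob_d$, called $\Frob_{0,d}$ in \cite{JF16}, be the dioperad of commutative Frobenius algebras with trace of degree $-d$. Then $\Frob_d(k;k')$ is a line in degree $d(k'-1)$, we have $\Frob_d\boxtimes\Frob_e\cong\Frob_{d+e}$, and $\Frob_0$ is the unit for $\boxtimes$. So
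\[P\{d\}=P\boxtimes\Frob_d\]
defines an autoequivalence. It does not change the operations with one output. The superscript ``oco'' means that only the arities with $k,k'\geq1$ are kept.

A dioperad is \emph{quasifree} if, apart from its differential, it is free on a well-ordered family of modules of generators, and the differential of each generator involves only earlier ones (and $f$). We use the following standard facts \cite[\S2]{Hin}. In characteristic zero, the algebras over a colored operad form a model category. Its weak equivalences are the quasiisomorphisms and its fibrations are the surjections. Quasifree objects $P$ are cofibrant, and mapping spaces out of them are given by
\[\Map(P,Q)_n=\Hom\bigl(P,Q\otimes\Omega_\pol(\Delta^n)\bigr),\]
where $\Omega_\pol$ denotes polynomial forms. A quasiisomorphism of colored operads induces a Quillen equivalence. Plain and arrowed dioperads are themselves algebras over colored operads, so they form such model categories too.

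\subsection{}\label{ideals}
Call a leg \emph{active} if it is an A-colored input or a B-colored output. Set $F(c)=\bK$ if $c$ has an active leg and $F(c)=0$ otherwise. When two operations are composed, the connecting edge is active for exactly one of them, so the active legs of the other survive. Hence $F$ is an arrowed subdioperad of $\End(\bK\xrightarrow{\mathrm{id}}\bK)$. The dioperad $O^{\triangleleft,\mathrm{str}}$ of \cite[\S0.4]{JF16} is $O\boxtimes F$.

Suppose that $O$ is quasifree. We recall from the same place the quasifree arrowed dioperad $O^\triangleleft$. For each generator $x$ of $O$ and each nonempty set $S$ of legs of $x$, it has a generator $x_S$ whose active legs are $S$. This generator has degree $\deg x-|S|+1$ and transforms as $x$ tensored with the oriented simplex $\Delta^S$. Its differential is
\begin{equation}\label{differential}
\partial x_S=(\partial x)_S+\sum_{s\in S}\pm\, f\cdot_s x_{S\smallsetminus s},\qquad x_\emptyset=0 .
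\end{equation}
Here $f\cdot_s$ grafts $f$ onto the leg $s$, and the signs are those of the boundary of $\Delta^S$. For a tree $\Gamma$ of generators, $\Gamma_S$ is the signed sum of all colorings of the interior edges in which every vertex $v$ has a nonempty set $S_v$ of active legs.

Such a coloring satisfies $\sum_v(|S_v|-1)=|S|-1$. If $|S|=1$ there is exactly one, in which the active leg of each vertex points toward $S$, and its sign is $+$. The remaining signs will not matter. It follows that
\[\pi:O^\triangleleft\to O\boxtimes F,\qquad \pi(x_S)=\begin{cases}x,&|S|=1,\\0,&|S|>1,\end{cases}\]
is a surjective map of arrowed dioperads.

The next statement is \cite[Theorem~0.5]{JF16}. As there, we split the complex according to the underlying tree. The summands are then handled by a direct contraction.

\subsection{Theorem}\label{trees}
\emph{The map $\pi$ is a quasiisomorphism.}

\subsection*{Proof}
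To each tree associate the list of positions of its vertex labels in the well-ordering, in nonincreasing order. Such lists are well-ordered lexicographically, and replacing $x$ by $\partial x$ lowers the list. We may therefore pass to the associated graded complexes, which deletes the term $(\partial x)_S$ from (\ref{differential}) and the differential from $O$.

Fix a coloring $c$ with set $S$ of active legs. Now $\pi$ is a direct sum over trees $T$ with these leaves. The vertex labels contribute only a tensor factor, and taking coinvariants for the automorphisms of $T$ is exact, so we ignore both. The tree without vertices contributes the two identities and $f$ on each side.

For any other $T$, a basis element of the source is a choice of a nonempty set $S_v$ of legs at each vertex, such that
\begin{enumerate}
\item no interior edge is chosen at both ends, and
\item every chosen leaf lies in $S$.
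\end{enumerate}
Indeed, the positions of the $f$s are then forced. There is one on each interior edge chosen at neither end, and one on each unchosen leaf in $S$. These choices index the cells $\prod_v\Delta^{S_v}$ of a subcomplex
\[\Pi_T\subseteq\prod_v\Delta^{\mathrm{legs}(v)}.\]
The differential is the cellular boundary, and $\pi$ is the augmentation. If $S$ is empty then so is $\Pi_T$, since $T$ has more vertices than interior edges, and the target is zero as well.

Otherwise choose a root $r\in S$, and let $r_v$ be the leg at $v$ that points toward $r$. Take the vertices in order of increasing distance from $r$. For each in turn, slide the $v$th coordinate linearly to the corner $r_v$ of its simplex. The only leg that can become newly chosen is $r_v$. Either it is $r$, or its other end lies at an earlier vertex $w$, where by now only $r_w$ is chosen. So the motion stays inside $\Pi_T$, and it contracts $\Pi_T$ to a point. \qed

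\subsection{}\label{actions}
A \emph{homotopy action} of $P$ on a complex or arrow $V$ is a diagram $P\leftarrow P'\to\End(V)$ whose first map is a surjective quasiisomorphism. Up to a contractible space of lifts, this is an action of any quasifree resolution of $P$. Homotopy actions can be tensored, since $\boxtimes$ is exact. They can be restricted along any $P_0\to P$ by forming $P_0\times_PP'$.

They also transfer along quasiisomorphisms $i:V\to V'$. Using a mapping cylinder, assume that $i$ is injective. The pairs of operations intertwined by $i$ then form a dioperad that projects quasiisomorphically to both $\End(V)$ and $\End(V')$. As in \cite{JF16}, we therefore identify quasiisomorphic complexes and quasiisomorphic arrows.

An \emph{$O$-algebra} will mean a complex with a homotopy action of $O$. An \emph{$O$-ideal} will mean an arrow with a homotopy action of $O\boxtimes F$. By Theorem~\ref{trees}, an $O$-ideal is the same as an algebra for $(\hO)^\triangleleft$, where $\hO$ is any quasifree resolution of $O$. Since $F\boxtimes F=F$, we have the rule:
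\begin{equation}\label{tensor}
\text{an $O$-ideal tensored with an $O'$-algebra or an $O'$-ideal is an $(O\boxtimes O')$-ideal.}
\end{equation}
Here the tensor product of $A\to B$ and $X\to Y$ is $A\otimes X\to B\otimes Y$.

For an arrowed dioperad $P$, let $\gamma P$ be the plain dioperad of operations on $\cone(f)=A[1]\oplus B$ whose matrix entries lie in $P$. Its differential is $\partial_P+[f,-]$. In each arity it is a finite extension of shifts of the complexes $P(c)$, so $\gamma$ preserves surjective quasiisomorphisms. Moreover
\[\gamma\End(A\to B)=\End\bigl(\cone(A\to B)\bigr),\qquad \gamma(O\boxtimes P)=O\boxtimes\gamma P.\]

\subsection{Lemma}\label{cone}
\emph{The cone of an $O$-ideal is an $O\{-1\}$-algebra. This construction commutes with tensoring by an $O'$-algebra.}

\subsection*{Proof}
The cone of $\mathrm{id}:\bK\to\bK$ is the exterior algebra $\bK[\theta]$ with $\deg\theta=-1$ and $\partial\theta=1$. The coefficient of $\theta$ is a closed trace of degree $1$ with perfect pairing. So $\Frob_{-1}$ acts strictly on $\bK[\theta]$.

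The subdioperad $\gamma F\subseteq\End(\bK[\theta])$ is defined by the vanishing of the one matrix entry with no active leg. That entry is $1^{\otimes k}\mapsto\theta^{\otimes k'}$, of degree $-k'$. The Frobenius operations have degree $1-k'$, so they lie in $\gamma F$.

Given an $O$-ideal, apply $\gamma$ to its homotopy action and restrict along
\[O\boxtimes\Frob_{-1}\to O\boxtimes\gamma F=\gamma(O\boxtimes F).\]
Both steps commute with $\boxtimes$ by a plain dioperad. \qed

\subsection{}\label{underlying}
In each arity with at least one leg, $\gamma F$ is an acyclic complex with its lowest line removed. So $\Frob_{-1}\to\gamma F$ is a quasiisomorphism there, and Lemma~\ref{cone} makes explicit the equivalence in \cite[Example~0.10]{JF16}.

Now keep only the operations with one output, and let $O_1$ be the resulting operad. An $O$-ideal becomes an algebra over a two-colored operad quasiisomorphic to $O_1\boxtimes F$. By the Quillen equivalence of section~\ref{conventions}, this algebra is quasiisomorphic to a strict quasifree $(O_1\boxtimes F)$-algebra.

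In a free $(O_1\boxtimes F)$-algebra, $B$ is the free $O_1$-algebra on all the generators, and $f$ is the inclusion of the ideal generated by the A-colored ones. So in this model $A\subseteq B$ is an honest ideal. The one-output operations of Lemma~\ref{cone} make the cone into the square-zero extension $B\oplus\theta A$, and its projection to $B/A$ is a quasiisomorphism of algebras. We call $B\to B/A$ the \emph{underlying morphism} of the ideal.

This is the usual correspondence between surjections and their kernels. Its homotopical form appears in \cite[Theorem~0.7]{JF16} and \cite{WY}, and the square-zero cone is familiar from quasi-ideals \cite{Dri}.

\subsection{}\label{definitions}
Let $L$ be the bar dual of $\Frob_0^\oco$. It is quasifree, and $L_1$ is the shifted $L_\infty$ operad. We will use nothing else about it. A \emph{pointed infinitesimal dg manifold} is an $L_1$-algebra. A \emph{$\Pois_e$-structure} on it is an extension of the action to $L\{-e\}$, the bar dual of $\Frob_e^\oco$.

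A \emph{dg affine scheme} $\Spec C$ is given by a homotopy commutative algebra $C$, and a \emph{$d$-orientation} extends the action to $\Frob_d$. The mapping space $\maps(\Spec C,Z)$ is $C\otimes Z$. When $C$ is $d$-oriented and $Z$ is $\Pois_e$, the tensor product of the actions makes $C\otimes Z$ into a $\Pois_{e-d}$ manifold. This is the construction of \cite{JF14}.

\subsection*{Definition}
Complete a map $B\to C$ of homotopy commutative algebras and a map $Y\to Z$ of pointed infinitesimal dg manifolds to exact triangles $A\to B\to C$ and $X\to Y\to Z$. A \emph{relative $d$-orientation} of $\Spec C\to\Spec B$ is a $\Frob_d$-ideal structure on $A\to B$ with underlying morphism $B\to C$. A structure of \emph{coisotropic in $\Pois_e$} on $Y\to Z$ is an $L\{1-e\}$-ideal structure on $X\to Y$ with underlying morphism $Y\to Z$.

\medskip
By Lemma~\ref{cone}, these data include a $(d-1)$-orientation of $\Spec C$ and a $\Pois_e$-structure on $Z$.

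In \cite[\S0.19]{JF16} the same notions are written as actions of $\Theta P$, for $P=(\mathrm h\Frob_d)^\triangleleft$ and $P=(L\{1-e\})^\triangleleft$. By construction, an action of $\Theta P$ on an arrow is an action of $P$ on the preceding arrow of its exact triangle. So the definitions agree, by Theorem~\ref{trees}.

For symplectic targets, the following theorem is due to Calaque \cite{Cal}. Poisson structures on mapping stacks in derived algebraic geometry are constructed by other methods in \cite{Spa,Tom}.

\subsection{Theorem \cite[Theorem 0.20]{JF16}}\label{aksz}
\emph{Let $\Spec C\to\Spec B$ be relatively $d$-oriented, and let $Y\to Z$ be coisotropic in $\Pois_e$. Then $\maps(\Spec C,Y)$ and $\maps(\Spec B,Z)$ are coisotropic in the $\Pois_{e-d+1}$ manifold $\maps(\Spec C,Z)$. Their homotopy fiber product
\[W=\maps(\Spec B,Z)\underset{\maps(\Spec C,Z)}{\times^h}\maps(\Spec C,Y)\]
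is $\Pois_{e-d}$, and $\maps(\Spec B,Y)$ is coisotropic in $W$.}

\subsection*{Proof}
As in \cite{JF16}, we tensor the two exact triangles. Rule (\ref{tensor}) gives three ideals:
\begin{align*}
C\otimes X&\to C\otimes Y&&\text{for}&\Frob_{d-1}\boxtimes L\{1-e\}&\cong L\{1-(e-d+1)\},\\
A\otimes Z&\to B\otimes Z&&\text{for}&\Frob_{d}\boxtimes L\{-e\}&\cong L\{1-(e-d+1)\},\\
A\otimes X&\to B\otimes Y&&\text{for}&\Frob_{d}\boxtimes L\{1-e\}&\cong L\{1-(e-d)\}.
\end{align*}
These are coisotropic structures with the required shifts. It remains to identify the cones and the underlying morphisms.

By the second sentence of Lemma~\ref{cone}, each of the first two cones is $C\otimes Z$ with the tensor product of the actions on $C$ and on $Z$. The isomorphisms in the table involve a sign convention. Since $\{-1\}$ is an autoequivalence, we can and do choose the first two so that both induce the isomorphism $\Frob_{d-1}\boxtimes L\{-e\}\cong L\{d-1-e\}$ used for $C\otimes Z$. Both cones then carry the stated Poisson structure.

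The underlying morphisms depend only on the one-output operations, up to quasiisomorphism. By section~\ref{underlying} we may assume that $A\subseteq B$ and $X\subseteq Y$ are honest ideals in strict algebras, with quotients $C$ and $Z$. The first two underlying morphisms are then the projections of $C\otimes Y$ and $B\otimes Z$ to $C\otimes Z$.

For the third, put $R=B\otimes Y$, $I=A\otimes Y$ and $J=B\otimes X$, so that $I\cap J=A\otimes X$. The underlying morphism is the projection of $R$ to
\[R/(I\cap J)=R/J\times_{R/(I+J)}R/I=(B\otimes Z)\times_{C\otimes Z}(C\otimes Y).\]
This is a fiber product of $L_1$-algebras along surjections, so it is the homotopy fiber product $W$. \qed

\medskip
We turn to the geometric theorem. Its homotopical content is the following standard truncation argument.

\subsection{Lemma}\label{rigid}
\emph{Let $P$ be a quasifree arrowed dioperad with cohomology only in degree $0$. Let $Q$ be an arrowed dioperad with no cohomology in negative degrees. Then $\Map(P,Q)\to\Hom(\H^0P,\H^0Q)$ is a homotopy equivalence to a discrete set.}

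\subsection*{Proof}
For an arrowed dioperad $R$, let $\tau R\subseteq R$ consist of the elements of negative degree and the cocycles of degree $0$. If $R$ has no negative cohomology, then $\tau R\to\H^0R$ is a surjective quasiisomorphism.

Killing cocycles one degree at a time gives a quasifree resolution $P'$ of $\H^0P$ that lives in degrees $\leq0$. Lifting $P'\to\H^0P$ to $\tau P$ gives a quasiisomorphism $P'\to P$. So we may assume that $P$ lives in degrees $\leq0$. Every map $P\to R$ then lands in $\tau R$.

We show that the map in the statement is a trivial Kan fibration. A lifting problem for $\partial\Delta^n\subseteq\Delta^n$ asks for a lift of a map $P\to R_n$ along $\tau(Q\otimes\Omega_\pol(\Delta^n))\to R_n$, where
\[R_0=\H^0Q,\qquad R_1=\tau Q\times_{\H^0Q}\tau Q,\qquad R_n=\tau\bigl(Q\otimes\Omega_\pol(\partial\Delta^n)\bigr)\quad(n\geq2).\]
In each case both sides have cohomology $\H^0Q$. For $n\geq2$ this follows from the K\"unneth formula, since $\partial\Delta^n$ is connected. The map is onto in negative degrees, because forms on $\partial\Delta^n$ extend to $\Delta^n$. Being an isomorphism on $\H^0$, it is then onto in degree $0$ as well. It is thus a surjective quasiisomorphism, and the lift exists. \qed

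\subsection{}\label{qloc}
From now on $\bK=\bR$, and $M$ is a compact oriented $d$-manifold with boundary. Let $B=\Omega^\bullet(M)$, and let $A\subseteq B$ consist of the forms that pull back to zero on $\partial M$. Tensor products of these complexes are completed and linear maps are continuous, as in \cite{JF14b,JF16}.

Let $E$ be the arrowed dioperad of forms on $\bR_{>0}$, with coordinate $\epsilon$, valued in $\End(A\to B)$. Suppose that $c$ has $k$ inputs and $k'$ outputs, and put $N=k+k'$. An element of $E(c)$ has an integral kernel on $\bR_{>0}\times M^N$, which is distributional in the inputs and smooth in the other variables. It is \emph{quasilocal} if, for each neighborhood $U$ of the diagonal $D\subseteq M^N$, it is supported in $U$ for all small $\epsilon$. By the triangle inequality the quasilocal operations form a subdioperad $Q\subseteq E$, called $\mathrm{Qloc}^\triangleleft(M)$ in \cite{JF16}.

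We have $\H^\bullet E=\End(\H^\bullet A\to\H^\bullet B)$, and integration makes $\H^\bullet A$ and $\H^\bullet B$ dual to each other. So an element of $\H^\bullet E(c)$ is a multilinear function of classes $\omega_\ell$, one for each leg. These lie in $\H^\bullet A$ for the active legs and in $\H^\bullet B$ for the others. Let $\Sigma_c\subseteq M^N$ be the set where some active coordinate lies in $\partial M$. The identification just described reads
\begin{equation}\label{lefschetz}
\H^j\bigl(E\{-d\}(c)\bigr)\cong\H_{d-j}(M^N,\Sigma_c).
\end{equation}
The twist $\{-d\}$ absorbs the degree and the permutation sign of integration over $M^{k'}$.

The \emph{canonical action} of $\Frob_d\boxtimes F$ on $\H^\bullet A\to\H^\bullet B$, given by Poincar\'e duality, has the operations $(\omega_\ell)\mapsto\int_M\prod_\ell\omega_\ell$. Equivalently, it is the map $F\to\H^0(E\{-d\})$ that sends $1\in F(c)$ to the class of the diagonal in $\H_d(M^N,\Sigma_c)$.

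\subsection{Proposition}\label{thom}
\emph{For $N\geq1$ there are isomorphisms
\[\H^j\bigl(Q\{-d\}(c)\bigr)\cong\H_{d-j}(D,D\cap\Sigma_c),\]
compatible with permutations of the legs. Under these and (\ref{lefschetz}), the inclusion $Q\subseteq E$ corresponds to $D\subseteq M^N$. Grafting $f$ onto an inactive leg corresponds to enlarging $\Sigma_c$.}

\subsection*{Proof}
The kernels form a bounded complex of sheaves $\cE$ on $\bR_{>0}\times M^N$, with global sections $E(c)$. They can be multiplied by smooth functions. Consider a \emph{box}, meaning a product of an $\epsilon$-interval with a coordinate cube or half-cube of $M$ for each leg. Sections of $\cE$ over a box are continuous maps from compactly supported forms in the input variables to forms in the other variables, subject to the boundary conditions.

In one variable, integration gives continuous homotopy equivalences from the de Rham complexes to the following:
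\[\begin{array}{l|ccc}
&(-1,1)&[0,1),\text{ no condition}&[0,1),\text{ pullback to $0$ vanishes}\\\hline
\text{all forms}&\bR&\bR&0\\
\text{compact support}&\bR[-1]&0&\bR[-1]
\end{array}\]
Apply these one coordinate at a time. The sections over a box are acyclic if some inactive leg has a half-cube. Otherwise their cohomology is spanned by the map $\omega\mapsto(\int\omega)\cdot1$, of degree $-kd$.

Now take germs at $\epsilon=0$. For $U\subseteq M^N$ open, put
\[\cG(U)=\varinjlim_V\ \cE\bigl(V\cap\{\epsilon>0\}\bigr),\]
where $V$ runs over the open neighborhoods of $\{0\}\times U$ in $\bR_{\geq0}\times U$. This is a complex of sheaves, namely the restriction to $\epsilon=0$ of the direct image of $\cE$ \cite[II.3.3]{God}. Let $\cR_c$ be the constant sheaf $\bR$ on the open set where all inactive coordinates avoid $\partial M$, extended by zero to $M^N$. The calculation on boxes shows that $\cG$ is a resolution of $\cR_c[kd]$.

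This resolution is flabby. Indeed, let a germ be represented on $V$. On the manifold $(\bR_{>0}\times M^N)\cup(\{0\}\times U)$, choose a smooth function that is supported in $V$ and equals $1$ near the closed subset $\{0\}\times U$. Multiply the representative by this function and extend by zero. This shows that $E(c)\to\cG(U)$ is onto.

Since $M^N$ is compact, the kernel of $E(c)\to\cG(M^N)$ consists of the families that vanish for small $\epsilon$. It is contracted by $\int_0^\epsilon$. Again by compactness, a family is quasilocal exactly when its germ is supported in $D$. Flabby resolutions compute cohomology with supports, so
\[\H^iQ(c)\cong\H^{i+kd}_D(M^N;\cR_c),\qquad \H^iE(c)\cong\H^{i+kd}(M^N;\cR_c).\]
Grafting $f$ takes $\int$ to $\int$, so it induces the inclusion $\cR_c\to\cR_{c'}$, where $c'$ is the new coloring.

Finally we apply Poincar\'e--Lefschetz duality with supports, in Verdier's form \cite[Chapter~III]{KS}. It says that $\H^n_K(M^N;\cS^\vee)\cong\H^{-n}(K;\cS|_K)^*$, naturally in the closed set $K$ and the sheaf $\cS$, where $\cS^\vee$ is the Verdier dual. Take for $\cS$ the constant sheaf on $M^N\smallsetminus\Sigma_c$, extended by zero. Duality commutes with external products of constructible sheaves. Up to the shift $[d]$, it exchanges the constant sheaf on $M$ with the extension by zero of the constant sheaf on its interior. Hence $\cS^\vee=\cR_c[Nd]$, and
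\[\H^{i+kd}_K(M^N;\cR_c)\cong\H_{k'd-i}(K,K\cap\Sigma_c)\qquad\text{for }K=D\text{ and }K=M^N.\]
For $K=M^N$ this pairs kernels with test forms, so it gives (\ref{lefschetz}) after putting $j=i-d(k'-1)$. For $K=D$ it gives the claimed isomorphism. The compatibilities follow from naturality. \qed

\medskip
The oco case of the next theorem is \cite[Theorem~0.22]{JF16}. The version with unit and counit is asserted there without proof, as an application of curved Koszul duality. Here the two cases have the same proof. The restriction to trees matters: for properads, see the obstruction in \cite{JF14b} and the construction for parallelized manifolds in \cite{NW}.

\subsection{Theorem}\label{poincare}
\emph{Let $O$ be $\Frob_d^\oco$ or $\Frob_d$, and let $\hO$ be any quasifree resolution of $O$. The space of maps of arrowed dioperads $(\hO)^\triangleleft\to Q$ that induce the canonical action on $\H^\bullet(M;\partial M)\to\H^\bullet(M)$ is contractible.}

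\subsection*{Proof}
Apply $\{-d\}$ to everything, and put $Q'=Q\{-d\}$ and $E'=E\{-d\}$. By Theorem~\ref{trees}, the source now has cohomology $F$, or its oco part, in degree $0$. By Proposition~\ref{thom}, $Q'$ has no negative cohomology. (With no legs, its cohomology is a line in degree $d$.) By Lemma~\ref{rigid}, it suffices to show that the canonical action $F\to\H^0E'$ has exactly one lift to $\H^0Q'$. The argument that follows applies equally to the oco part.

If $c$ has an active leg, then $\H^0Q'(c)\cong\H_d(M,\partial M)$. Let $\mu_c$ be the fundamental class. Proposition~\ref{thom} shows that the classes $\mu_c$ lift the canonical operations, and that they are preserved by permutations and by grafting $f$.

Call $c$ \emph{rooted} if it has exactly one active leg. In that case projection to the active factor retracts $(M^N,\Sigma_c)$ onto $(D,\partial D)$. Hence
\begin{equation}\label{injective}
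\H^0Q'(c)\to\H^0E'(c)\quad\text{is injective for rooted $c$.}
\end{equation}
Every $1\in F(c)$ is obtained from a rooted operation by grafting $f$s, so there is at most one lift.

It remains to check that $\mu$ is a map of arrowed dioperads. The identity operations are rooted, so $\mu$ preserves them by (\ref{injective}). It then preserves $f$, by grafting. Consider a composite of $\mu_a$ and $\mu_b$ along an edge $\ell$, with resulting coloring $c$. Say that $\ell$ is active for $a$. Choose an active leg $r$ of $b$, which necessarily differs from $\ell$.

Then $\mu_a$ and $\mu_b$ are obtained from classes $\mu_{a_0}$ and $\mu_{b_0}$, rooted at $\ell$ and $r$, by grafting $f$s onto legs other than $\ell$. The composite of $\mu_{a_0}$ and $\mu_{b_0}$ has a coloring $c_0$ rooted at $r$. It maps to the canonical operation in $\H^0E'(c_0)$, so it equals $\mu_{c_0}$ by (\ref{injective}). Grafting the $f$s back on gives $\mu_c$. \qed

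\subsection{}
The wedge product is a strictly local action of the one-output part of $F$. By (\ref{injective}) and Lemma~\ref{rigid}, it is homotopic to the one-output part of the action just constructed. Since $B/A=\Omega^\bullet(\partial M)$, Theorem~\ref{poincare} therefore gives a canonical quasilocal relative $d$-orientation of the restriction map $\Omega^\bullet(M)\to\Omega^\bullet(\partial M)$.

The Poisson and coisotropic structures of Theorem~\ref{aksz} were built from $\boxtimes$, $\gamma$ and restriction of dioperads, so the construction applies with $Q$ in place of $\End(A\to B)$. For $Y\to Z$ coisotropic in $\Pois_e$, we obtain a quasilocal $\Pois_{e-d}$-structure on the space of fields
\[\Omega^\bullet(M,Z)\underset{\Omega^\bullet(\partial M,Z)}{\times^h}\Omega^\bullet(\partial M,Y).\]

\end{document}
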